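\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\aA}{{\mathbb A}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sv}{{\sf v}}
\newcommand{\sw}{{\sf w}}
\newcommand{\ii}{{\sf i}}
\newcommand{\ee}{{\sf e}}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title[Conduction without Gap Junctions]
{On Conduction without Gap Junctions\\ in the Microscopic Bidomain Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The three-dimensional microscopic bidomain model is studied on an infinite strand of disjoint cells which have no gap junctions. It is shown that the extracellular electric field alone can sustain conduction. If the cells are thin, long, tightly packed and staggered, then every linearly stable pulse of the cable equation gives rise to an exponentially stable action potential which exists for all times and excites every cell. On a periodic strand it is an exact pulsating wave. The result applies to the fast FitzHugh--Nagumo pulse. For short cells, conduction is shown to fail for all square integrable data. The proofs combine an estimate for the Dirichlet-to-Neumann operator of overlapping cells with energy estimates and a contraction argument.
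\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the microscopic bidomain system, also called the cell-by-cell or EMI model, for a tissue without gap junctions. The cells of such a tissue interact only through the extracellular electric field, which is known as \emph{ephaptic coupling}. We ask whether this interaction can carry an action potential through the tissue.

The tissue will be a strand of $n\geq2$ rows of cells. Points are written as $(x,y)\in\R\times\R^2$. Let $\omega\subset\R^2$ be a smooth bounded domain, and let $\omega_1,\dots,\omega_n$ be congruent, smooth, simply connected domains of perimeter $p$, with disjoint closures contained in $\omega$. Put $\omega_0=\omega\setminus\bigcup_{j\geq1}\overline\omega_j$ and fix $h\in(0,1]$. We call these data the \emph{shape} of the strand. The $j$-th row is cut into cells at the points of a set $Z_j\subset\R$ which is unbounded in both directions. The cuts are staggered: the sets $Z_j$ are disjoint, and distinct points of $\bigcup_jZ_j$ have distance at least $L$. For a thickness $0<r\leq L/5$ we set
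$$I_j=\R\setminus\bigcup_{\zeta\in Z_j}[\zeta-hr,\zeta+hr],\quad
\Omega=\R\times r\omega,\quad \Omega_\ii=\bigcup_{j=1}^n I_j\times r\omega_j,$$
as well as $\Omega_\ee=\Omega\setminus\overline{\Omega}_\ii$ and $\Sigma=\partial\Omega_\ii$. The cells are the components of $\Omega_\ii$. They are bounded and have disjoint closures. The equations read
\begin{equation}\label{EMI}
\begin{aligned}
\Delta\phi&=0&&\text{in }\Omega\setminus\Sigma,\\
\partial_\nu\phi&=0&&\text{on }\partial\Omega,\\
\jump{\phi}=v,\quad \sigma_\ii\partial_\nu\phi_\ii&=\sigma_\ee\partial_\nu\phi_\ee&&\text{on }\Sigma,\\
\partial_tv+C_{\sf m}^{-1}\sigma_\ee\partial_\nu\phi_\ee&=F(v,w)&&\text{on }\Sigma,\\
\partial_tw&=G(v,w)&&\text{on }\Sigma.
\end{aligned}
\end{equation}
Here $\phi$ is the electric potential, $v=\jump\phi=\phi_\ii-\phi_\ee$ is the transmembrane potential, and $w\in\R^m$ collects the gating variables. On $\Sigma$ the normal $\nu$ points out of the cells. The conductivities $\sigma_\ii,\sigma_\ee$ and the capacitance $C_{\sf m}$ are positive constants. Concerning the kinetics $N=(F,G)$ we assume that for some $K,\gamma>0$
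\begin{equation}\tag{K}\label{K}
N\in C^\infty,\quad N(0)=0,\quad |N'|,|N''|\leq K,\quad
\partial_wG\,z\cdot z\leq-\gamma|z|^2\ \text{ for } z\in\R^m.
\end{equation}
After a modification outside an arbitrarily large bounded set, this covers the Hodgkin--Huxley model, with its rest state moved to $0$, and the \emph{FitzHugh--Nagumo} model
\begin{equation}\label{FHN}
F=v(1-v)(v-a)-w,\quad G=\kappa(v-bw),\qquad 0<a<1/2,\quad b,\kappa>0.
\end{equation}
The action potentials constructed below stay in the region where nothing has been modified.

The hypothesis that cardiac cells can excite each other through the electric field alone goes back to Sperelakis and Mann \cite{SM77}. Its role in the heart is still debated, one reason being that conduction persists in mice largely deprived of gap junctions; see \cite{MFP08,WM}. It is supported by many simulations, for instance \cite{KRR02,MFP08,JEMT19,IK21}, and by the study of reduced models \cite{CK08,HP10}. Closest to our setting are the computations of Lin and Keener \cite{LK10,LK13}, who found that narrow clefts along the sides of the cells contribute to the coupling. On the analytical side, global well-posedness of the microscopic model in bounded domains is due to Colli Franzone and Savar\'e \cite{CS02}, Veneroni \cite{Ven06}, Matano and Mori \cite{MM11}, and Simonett and Pr\"uss \cite{SP18}. A cable equation for a single myelinated axon is derived on bounded time intervals in \cite{JPR20}. None of these works proves that excitation passes along an unlimited number of unconnected cells, and to our knowledge this question has remained open for \eqref{EMI}, for any geometry and any excitable kinetics.

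As in \cite{CS02,SP18}, we eliminate the potential. We choose the unit of length so that $\sigma_\ee r|\omega_0|=npC_{\sf m}$, and we equip $\Sigma$ with the measure $\mu=(npr)^{-1}dS$. Thus an uncut part of the strand carries $\mu$-measure one per unit length. If $\phi$ solves the first three lines of \eqref{EMI}, then $\aA v=C_{\sf m}^{-1}\sigma_\ee\partial_\nu\phi_\ee$ defines the Dirichlet-to-Neumann operator. With $u=(v,w)$ and $A={\rm diag}(\aA,0)$, the problem becomes
\begin{equation}\label{EE}
\partial_tu+Au=N(u)\quad\text{in } H=L_2(\Sigma,\mu)^{1+m}.
\end{equation}
We compare \eqref{EE} with the cable equation of an uninterrupted fibre,
\begin{equation}\label{cable}
\partial_tu=\Pi\partial_x^2u+N(u),\quad x\in\R,\qquad \Pi={\rm diag}(1,0).
\end{equation}
Suppose that \eqref{cable} has a pulse $U(x-ct)$, where $c>0$ and $U=(V,W)\neq0$ belongs to $H^k(\R)$ for all $k$. Let $\cL=\Pi\partial_x^2+c\partial_x+N'(U)$. We assume that the pulse is \emph{linearly stable}: there are $M>0$, $\beta\in(0,\gamma]$ and a bounded linear functional $\ell$ on $L_2(\R)^{1+m}$ such that
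\begin{equation}\tag{S}\label{S}
|e^{t\cL}g-\ell(g)U'|_{L_2(\R)}\leq Me^{-\beta t}|g|_{L_2(\R)},\quad t\geq0.
\end{equation}
Note that $\ell(U')=1$, since $\cL U'=0$. The fast pulse of \eqref{FHN} has this property, by the theorems of Jones \cite{Jon84} and Yanagida \cite{Yan85}.

Our small parameter is
\begin{equation}\label{eps}
\ve=\max\{\rho^{1/4},\,L^{-1/2},\,C_*r^{1/2}\},\qquad
\rho=\frac{\sigma_\ee|\omega_0|}{\sigma_\ii|\omega_1|},
\end{equation}
where $C_*$ depends only on the shape. The main result, Theorem~\ref{main}, answers the above question affirmatively. For small $\ve$, problem \eqref{EMI} has an exponentially stable solution which, for all $t\in\R$, is uniformly $O(\ve)$-close to a translate of $U$ moving with speed $c+O(\ve)$.

The main difficulty is that $\aA$ annihilates every function which is constant on each cell. Hence the energy does not penalize a jump of $v$ from one cell to the next, and the net current through the membrane of each cell vanishes at all times. The pulse violates this constraint by an amount of order one whenever it passes the end of a cell. However, two adjacent cells see nearly the same extracellular potential, so their transmembrane potentials differ by almost a constant along their whole overlap. If the overlap is long, the $L_2$-norm forces this constant to be small. In this way each cut is bridged by the neighbouring rows.

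The paper is arranged as follows. Section 2 contains the estimates for $\aA$, including the one just described. Energy estimates for \eqref{EE} are derived in Section 3, and the linearization at the pulse is studied in Section 4. The action potential is constructed in Section 5. In Section 6 we show that short cells do not conduct.

\section{The Linear Operator}
Throughout we assume $\rho\leq1$ and $r\leq1$. The norm of $L_q(\Sigma,\mu)$ is denoted by $|\cdot|_q$, and the inner product for $q=2$ by $(\cdot|\cdot)$. A continuous function of $x$ is also regarded as a function on $\Sigma$.

\subsection{The Quadratic Form}
Divide $\R$ into the intervals $[\zeta-2r,\zeta+2r]$, $\zeta\in\bigcup_jZ_j$, and further intervals with lengths in $[r,2r]$. A \emph{piece} is a component of the part of $\Omega\setminus\Sigma$ lying over the interior of one of these intervals. After a dilation by $1/r$ and an axial stretching by a bounded factor, each piece is a translate of one of finitely many bounded Lipschitz domains, determined by the shape. Therefore the Poincar\'e, Sobolev and trace inequalities hold uniformly on the dilated pieces.

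We define the energy of a potential by
$$\cE(\phi)=\frac1{r^2|\omega_0|}\int_{\Omega_\ee}|\nabla\phi|^2
+\frac1{\rho r^2|\omega_1|}\int_{\Omega_\ii}|\nabla\phi|^2 .$$
By the inequalities just mentioned, the potentials with $\cE(\phi)+|\jump\phi|_2^2<\infty$ form a Hilbert space modulo constants. Let $\cV$ be the space of their jumps. Each $v\in\cV$ is the jump of a potential $\phi$ of least energy, unique up to a constant, and we put
$$\fa(v)=\cE(\phi),\qquad |v|_\cV^2=\fa(v)+|v|_2^2.$$
The form $\fa$ is closed and densely defined, and by minimality
\begin{equation}\label{EL}
\fa(v,\jump\psi)=\cE(\phi,\psi)
\end{equation}
for all potentials $\psi$ in this Hilbert space. By Green's formula, the nonnegative self-adjoint operator associated with $\fa$ is the operator $\aA$ of the introduction. More precisely, for $v\in{\sf D}(\aA)$ the function $\phi$ is harmonic and has the weak Neumann data $0$ on $\partial\Omega$ and
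\begin{equation}\label{Neu}
\partial_\nu\phi_\ee=\frac{r|\omega_0|}{np}\aA v,\qquad
\partial_\nu\phi_\ii=\frac{\rho r|\omega_1|}{np}\aA v\qquad\text{on }\Sigma.
\end{equation}

\subsection{Axial Profiles}
Let $\bar\phi_j(x)$ be the mean of $\phi$ over $\{x\}\times r\omega_j$, where $x\in\R$ for $j=0$ and $x\in I_j$ for $j\geq1$. Jensen's inequality gives
\begin{equation}\label{Jensen}
\int_\R|\bar\phi_0'|^2\,dx+\frac1\rho\sum_{j=1}^n\int_{I_j}|\bar\phi_j'|^2\,dx\leq\fa(v).
\end{equation}
The \emph{profiles} of $v$ are the continuous functions $\bar v_j=\bar\phi_j-\bar\phi_0$ on $\overline I_j$. We write $\bar v$ for the function on $\Sigma$ which equals $\bar v_j(x)$ on the membranes of the $j$-th row. It depends linearly on $v$.

Consider a piece $P$, its contribution $\cE_P$ to $\cE(\phi)$, and the mean $\phi_P$ of $\phi$ over $P$. In this paragraph constants depend on the shape. On the dilated piece, the Dirichlet integral of $\phi$ is at most $Cr\cE_P$. Hence the relevant mean $\bar\phi_j$ differs from $\phi_P$ by at most $C(r\cE_P)^{1/2}$. The trace of $\phi-\phi_P$ obeys the same bound in $L_4$ of the dilated boundary. Now $\mu$ is $r/np$ times the dilated surface measure. Summing over all pieces we obtain
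\begin{equation}\label{prof}
|v-\bar v|_q\leq C_*r^{1/2+1/q}\fa(v)^{1/2},\qquad q=2,4.
\end{equation}
If moreover $v\in{\sf D}(\aA)$ and $\aA v\in L_4$, then by \eqref{Neu} the Neumann data of the dilated potential have $L_4$-norm at most $Cr^{7/4}|\aA v|_4$. We apply the local boundedness estimate of De Giorgi and Moser for the Neumann problem over three consecutive intervals. It requires only the Sobolev and trace inequalities, and boundary data in some $L_q$ with $q>2$; cf.\ \cite{Nit11}. It gives $\sup_P|\phi-\phi_P|\leq C(r\fa(v))^{1/2}+Cr^{7/4}|\aA v|_4$, and so
\begin{equation}\label{profinf}
|v-\bar v|_\infty\leq C_*r^{1/2}\big(\fa(v)^{1/2}+|\aA v|_4\big).
\end{equation}
We fix the constant $C_*$ in \eqref{eps} such that \eqref{prof} and \eqref{profinf} hold and such that $C_*^2\geq\max\{1,|\omega_1|/p,|\omega_1|/|\omega_0|\}$.

\emph{From now on until the end of Section 5 we assume $\ve\leq1/3$. Constants $C$ depend only on $n$, $N$ and the pulse, and not on the shape or on $r,\rho,Z_j$.}

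By \eqref{prof} we have $|v-\bar v|_2\leq\ve^2|v|_\cV$ and $|v-\bar v|_4\leq\ve|v|_\cV$. Together with \eqref{Jensen} this implies $|\bar v_j|_{H^1(I_j)}\leq C|v|_\cV$. As all cells have length at least one, it follows that
\begin{equation}\label{Sob}
|\bar v|_\infty+|v|_4\leq C|v|_\cV .
\end{equation}
To pass from $\Sigma$ to the line we use the average
$$(Qz)(x)=\frac1{npr}\sum_{j:\,x\in I_j}\int_{r\partial\omega_j}z(x,y)\,ds(y).$$
The operator $Q:L_2(\Sigma)\to L_2(\R)$ is a contraction. Each end face of a cell has $\mu$-measure at most $\ve^2$, and each gap has length at most $2\ve^2$. Hence for $g\in H^1(\R)$
\begin{equation}\label{Q}
\Big|(z|g)-\int_\R g\,Qz\,dx\Big|\leq C\ve|z|_2|g|_{H^1},\qquad
|Qg-g|_{L_2(\R)}\leq C\ve|g|_{H^1}.
\end{equation}

\subsection{Coupling by Overlap}
Let $j\neq k$ be two rows and let $J$ be a component of $I_j\cap I_k$, so that $|J|\geq L/2$. The extracellular potential drops out of the difference $d=\bar v_j-\bar v_k=\bar\phi_j-\bar\phi_k$. By \eqref{Jensen} we therefore have $|d'|_{L_2(I_j\cap I_k)}\leq C\rho^{1/2}|v|_\cV$. Summing the inequality
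$$\sup_J d^2\leq|J|^{-1}|d|_{L_2(J)}^2+2|d|_{L_2(J)}|d'|_{L_2(J)}$$
over all components, we arrive at the basic estimate
\begin{equation}\label{key}
\sum_J\sup_J|\bar v_j-\bar v_k|^2\leq C(L^{-1}+\rho^{1/2})|v|_\cV^2\leq C\ve^2|v|_\cV^2 .
\end{equation}

We draw two conclusions. For the first, let $|v|_\cV=1$ and $|g|_{H^3(\R)}=1$. The potential $\psi$ which vanishes in $\Omega_\ii$ and equals $-g(x)$ in $\Omega_\ee$ has jump $g$. The $L_2$-norms of $g'$ and $g''$ over $\R\setminus I_j$ are at most $Cr^{1/2}$. So the gaps between the cells of a row contribute at most $Cr|\omega_1|/|\omega_0|\leq C\ve^2$ to $\cE(\psi)$. In particular $|g|_\cV\leq C$, and \eqref{EL} and the Cauchy--Schwarz inequality give
$$\fa(v,g)=-\int_\R\bar\phi_0'g'\,dx+O(\ve).$$
On the other hand, \eqref{prof} and \eqref{Q} show that $(v|g'')=n^{-1}\sum_j\int_{I_j}\bar v_jg''\,dx+O(\ve)$, and
$$\int_{I_j}\bar v_jg''\,dx=\int_{I_j}\bar\phi_0'g'\,dx-\int_{I_j}\bar\phi_j'g'\,dx
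-\sum_{\zeta\in Z_j}\big[\bar v_jg'\big]_{\zeta-hr}^{\zeta+hr}.$$
The first term on the right equals $\int_\R\bar\phi_0'g'\,dx+O(r^{1/2})$, and the second is $O(\rho^{1/2})$. For the third we choose a row $k\neq j$. The points $\zeta\pm hr$ are end points of components of $I_j\cap I_k$. By \eqref{key}, replacing $\bar v_j$ with $\bar v_k$ changes the sum by $O(\ve)$. Since the $k$-th row is not cut at $\zeta$, the new sum equals $\int_{\R\setminus I_j}(\bar v_kg')'\,dx=O(r^{1/2})$. Thus $\fa(v,g)+(v|g'')=O(\ve)$.

For the second conclusion, take a sequence of strands with $\ve\to0$, and on each of them a function $v$, such that $|v|_\cV$ is bounded and $Qv\rightharpoonup g$ in $L_2(\R)$. A given compact interval $J$ eventually meets at most one gap, so that $J\subset I_k$ for some $k$. By \eqref{key} we have $|\bar v-\bar v_k|=O(\ve)$ uniformly on the part of $\Sigma$ over $J$. Hence $Qv-\bar v_k\to0$ in $L_2(J)$. As $\bar v_k$ is bounded in $H^1(J)$, it converges to $g$ uniformly on $J$, and consequently $\int_{\{x\in J\}}v^2\,d\mu\to\int_Jg^2\,dx$. Since $J$ is arbitrary, we have proved the following.

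\begin{prop}\label{op}
{\bf (a)} For $g\in H^3(\R)$ and $v\in\cV$ we have $|g|_\cV\leq C|g|_{H^3}$ and
$$|\fa(v,g)+(v|g'')|\leq C\ve|g|_{H^3}|v|_\cV .$$
{\bf (b)} Along a sequence of strands with $\ve\to0$, let $|v|_\cV$ be bounded and $Qv\rightharpoonup g$ in $L_2(\R)$. Then $\limsup|\chi v|_2\leq|\chi|_\infty|g|_{L_2(\R)}$ for each continuous function $\chi$ on $\R$ which vanishes at infinity.
\end{prop}

\section{Energy Estimates}
Let $T\geq2$. In this section we work on the interval $[0,5T]$, and $C_T$ denotes constants which may also depend on $T$. The components of $z\in H$ are written as $z_\sv$ and $z_\sw$. As state space we take
$$X=\{z\in H:\ z_\sw\in L_4\},\qquad |z|_X=|z|_2+|z_\sw|_4 .$$

\subsection{Well-Posedness}
By \eqref{K}, the map $N$ is globally Lipschitz on $H$. Hence \eqref{EE} has a unique global mild solution for each initial value in $H$, and since $\aA$ is self-adjoint, this is a strong solution for $t>0$. If
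$$\partial_tz+Az=Bz+f+(R,0)$$
with a matrix function $|B|\leq K$, then testing with $z$ and Gronwall's lemma give
\begin{equation}\label{en}
\sup_t|z(t)|_2+|z_\sv|_{L_2(\cV)}\leq C_T\big(|z(0)|_2+|f|_{L_1(H)}+|R|_{L_2(\cV^*)}\big).
\end{equation}
Below, $B$ will always be an average of values of $N'$. If $f=0$, the last condition in \eqref{K} then implies, pointwise on $\Sigma$,
\begin{equation}\label{gate}
|z_\sw(t)|\leq e^{-\gamma t}|z_\sw(0)|+K\int_0^te^{-\gamma(t-s)}|z_\sv(s)|\,ds .
\end{equation}
This applies to the difference $d$ of two solutions of \eqref{EE}. Using \eqref{Sob}, we find
\begin{equation}\label{diff}
\begin{aligned}
\sup_t|d(t)|_2+|d_\sv|_{L_2(L_4)}&\leq C_T|d(0)|_2,\\
|d_\sw(t)|_4&\leq e^{-\gamma t}|d_\sw(0)|_4+C_T|d(0)|_2 .
\end{aligned}
\end{equation}
In particular, \eqref{EE} leaves $X$ invariant.

Next we write $U_\theta=U(\cdot-\theta)$ and compare a solution $u$ with the pulse. Put
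$$z(t)=u(t)-U_{\theta+ct},\qquad \eta=|z(0)|_X+\ve .$$
Then $\partial_tz+Az=N(u)-N(U_{\theta+ct})+(R,0)$, where
$$\langle R(t),\chi\rangle=-\fa(V_{\theta+ct},\chi)-(V''_{\theta+ct}|\chi),\qquad\chi\in\cV.$$
Proposition \ref{op}(a), applied to $V$, $V'$ and $V''$, shows that $|\partial_t^kR|_{\cV^*}\leq C\ve$ for $k\leq2$. From \eqref{en}, \eqref{gate} and \eqref{Sob} we conclude
\begin{equation}\label{first}
\sup_t|z(t)|_X+|z_\sv|_{L_2(\cV)}+|z|_{L_2(L_4)}\leq C_T\eta .
\end{equation}

\subsection{Estimates for the Time Derivative}
As in \cite[Section 4.2]{SP18}, we now apply the energy method to the differentiated equation. To remove $R$, let $R_1=(1+\aA)^{-1}R$. Then $|\partial_t^kR_1|_\cV\leq C\ve$ for $k\leq2$, and $q=z_\sv-R_1$ solves
$$\dot q+\aA q=f:=F(u)-F(U_{\theta+ct})+R_1-\dot R_1,\qquad |f|_2\leq C_T\eta .$$
Testing with $t\dot q$ and using \eqref{first}, we get
$$t\,\fa(q(t))+\int_0^ts|\dot q|_2^2\,ds\leq C_T\eta^2 .$$
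Moreover $|\dot z_\sw|\leq K|z|$ pointwise, and
$$\dot f=F'(u)\dot z-c\big(F'(u)-F'(U_{\theta+ct})\big)U'_{\theta+ct}+\dot R_1-\ddot R_1 .$$
Therefore $|\dot f|_2\leq K|\dot q|_2+C_T\eta$. We test the equation $\ddot q+\aA\dot q=\dot f$ first with $t^2\dot q$ and then with $t^3\ddot q$, which is justified by means of difference quotients. The results are
$$t^2|\dot q(t)|_2^2+\int_0^ts^2\fa(\dot q)\,ds\leq C_T\eta^2,\qquad t^3\fa(\dot q(t))\leq C_T\eta^2 .$$
Thus $u\in C^1((0,\infty);H)$, and $|z_\sv|_\cV+|\dot z_\sv|_\cV+|\dot z|_X\leq C_T\eta$ on $[1,5T]$.

Suppose now $\eta\leq1$ and $t\in[1,5T]$. Then $|v|_\cV\leq C_T$, and by \eqref{Sob} the function $\aA v=F(u)-\dot v$ is bounded by $C_T$ in $L_4$. So \eqref{profinf} gives $|v-\bar v|_\infty\leq C_T\ve$. By \eqref{Sob} we also have $|\overline{z_\sv}|_\infty\leq C_T\eta$. Finally, the $j$-th profile of $V_{\theta+ct}$ differs from $V_{\theta+ct}$ by $O(\ve^2)$ in $L_2(I_j)$ and by $O(1)$ in $H^1(I_j)$, hence by $O(\ve)$ uniformly. Adding these three bounds controls $|z_\sv|_\infty$. We collect what has been shown.

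\begin{prop}\label{near}
Let $u$ solve \eqref{EE}, let $z(t)=u(t)-U_{\theta+ct}$, and suppose that $\eta=|z(0)|_X+\ve\leq1$. Then \eqref{first} holds on $[0,5T]$, and
$$|\dot z(t)|_X+|z_\sv(t)|_\infty\leq C_T\eta,\qquad 1\leq t\leq5T .$$
\end{prop}

\section{Linearization at the Pulse}
\subsection{The Rest State}
We apply \eqref{S} to $g(\cdot-k)$, translate back, and let $k\to\infty$. Then $\ell(g(\cdot-k))\to0$, and the multiplication operators $N'(U(\cdot+k))$ converge strongly to $N'(0)$. So the semigroup generated by $\cL_\infty=\Pi\partial_x^2+c\partial_x+N'(0)$ is bounded by $Me^{-\beta t}$. By Plancherel's theorem this means
\begin{equation}\label{symbol}
|e^{t(N'(0)-s\Pi)}|\leq Me^{-\beta t},\qquad s,t\geq0 .
\end{equation}
As in \cite[Section 5]{SP18}, the linearization at a constant state decouples along the spectrum of $\aA$. Since this spectrum lies in $[0,\infty)$, the spectral theorem and \eqref{symbol} give, on every strand,
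\begin{equation}\label{rest}
|e^{t(N'(0)-A)}|_{{\mathcal B}(H)}\leq Me^{-\beta t},\qquad t\geq0 .
\end{equation}

\subsection{Decay of Transversal Perturbations}
Define $\ell_\theta(z)=\ell((Qz)(\cdot+\theta))$ for $z\in H$, and consider
\begin{equation}\label{lin}
\partial_tz+Az=N'(U_{\theta+ct})z,\qquad \ell_\theta(z(0))=0 .
\end{equation}
We combine \eqref{rest} far from the pulse with a weak limit near the pulse. A similar device was used for lattice equations by Bates, Chen and Chmaj \cite{BCC03}.

Take any sequence of strands with $\ve\to0$, and on each of them a solution of \eqref{lin} with $|z(0)|_2=1$. Translating the strands, we may assume $\theta=0$. By \eqref{en}, and by testing with $t\dot z_\sv$,
$$|z(t)|_2+|z_\sv|_{L_2(\cV)}+t^{1/2}|z_\sv(t)|_\cV\leq C_T,\qquad 0<t\leq5T .$$
For $\chi\in C_c^\infty(\R)^{1+m}$, Proposition \ref{op}(a) gives
$$(z(t)|\chi)=(z(0)|\chi)+\int_0^t\big(z(s)\,\big|\,\Pi\chi''+N'(U_{cs})^{\sf T}\chi\big)\,ds+O(\ve).$$
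By \eqref{Q} and the Arzel\`a--Ascoli theorem, along a subsequence $Qz(t)\rightharpoonup g(t)$ in $L_2(\R)$ for every $t\in[0,5T]$. The limit is a bounded, weakly continuous solution of $\partial_tg=\Pi\partial_x^2g+N'(U_{ct})g$. Such solutions are unique, so $g(t)$ is a translate of $e^{t\cL}g(0)$. Since $\ell(g(0))=0$, assumption \eqref{S} implies $|g(t)|_{L_2(\R)}\leq Me^{-\beta t}$.

The function $\chi_s=|N'(U_{cs})-N'(0)|$ is bounded by $2K$ and vanishes at infinity. Hence Proposition \ref{op}(b) shows that
$$\limsup|\chi_sz_\sv(t)|_2\leq2KMe^{-\beta t},\qquad 0<t\leq s\leq5T .$$
We multiply \eqref{gate} at time $s$ by $\chi_s$ and use Fatou's lemma and $\beta\leq\gamma$. This gives
$$\limsup|\chi_sz(s)|_2\leq C(1+s)e^{-\beta s}.$$
By Duhamel's formula and \eqref{rest},
$$\sup_{T\leq t\leq5T}|z(t)|_2\leq Me^{-\beta T}\Big(1+\int_0^{5T}e^{\beta s}|\chi_sz(s)|_2\,ds\Big).$$
The upper limit of the right-hand side is at most $C(1+T)^2e^{-\beta T}$. This is strictly less than $C_0e^{-\beta T/2}$, for a suitable $C_0$ independent of $T$. As the original sequence was arbitrary, the next statement follows by contradiction.

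\begin{prop}\label{decay}
There is a constant $C_0$ with the following property. For each $T\geq2$ there is $\ve_T>0$ such that, on any strand with $\ve\leq\ve_T$ and for any $\theta\in\R$, the solutions of \eqref{lin} satisfy
$$|z(t)|_2\leq C_0e^{-\beta T/2}|z(0)|_2,\qquad T\leq t\leq5T .$$
\end{prop}

\section{Travelling Action Potentials}
\subsection{Passage between Sections}
We follow solutions through the sections
$$S_\theta=\{u\in X:\ \ell_\theta(u-U_\theta)=0\}.$$
Fix $s_0\in(0,1]$ such that $\ell(U'_{cs})\geq3/4$ for $|s|\leq s_0$. Let $u$ be a solution with $|u(0)-U_\theta|_X+\ve\leq\eta$, where $\eta$ is small depending on $T$. Let $t'\in[T+1,4T]$ and $\theta'=\theta+ct'$. By Proposition \ref{near} and \eqref{Q}, the function $\Theta(t)=\ell_{\theta'}(u(t)-U_{\theta'})$ satisfies $|\Theta(t')|\leq C_T\eta$ and
$$\dot\Theta(t)\leq-c\,\ell(U'_{c(t-t')})+C_T\eta\leq-c/2,\qquad |t-t'|\leq s_0 .$$
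So there is exactly one time $t^*$ in this interval with $u(t^*)\in S_{\theta'}$. Proposition \ref{near} also gives $|\dot u|_X\leq C+C_T\eta\leq C_1$ on $[1,5T]$, where $C_1$ does not depend on $T$. Consequently
\begin{equation}\label{hit}
|t^*-t'|+|u(t^*)-U_{\theta'}|_X\leq C_T\eta .
\end{equation}

Let $\tilde u$ be a second such solution, with passage time $\tilde t^*$. Put $d=u-\tilde u$ and $d^+=u(t^*)-\tilde u(\tilde t^*)$. The corresponding function $\tilde\Theta$ satisfies $\tilde\Theta(t^*)=-\ell_{\theta'}(d(t^*))$, whence $|t^*-\tilde t^*|\leq 2c^{-1}|\ell|\,|d(t^*)|_2$. Since $|d^+-d(t^*)|_X\leq C_1|t^*-\tilde t^*|$, we obtain from \eqref{diff}
\begin{equation}\label{Lip}
\begin{aligned}
|t^*-\tilde t^*|+|d^+|_2&\leq C_2|d(t^*)|_2\leq C_T|d(0)|_2,\\
|d^+_\sw|_4&\leq e^{-\gamma T}|d_\sw(0)|_4+C'_T|d(0)|_2,
\end{aligned}
\end{equation}
where $C_2$ is independent of $T$, and $C_T'\geq1$.

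Assume in addition that $u(0),\tilde u(0)\in S_\theta$, so that $\ell_\theta(d(0))=0$. The function $d$ solves the equation in \eqref{lin} with an inhomogeneity bounded pointwise by
$$K\big(|u-U_{\theta+ct}|+|\tilde u-U_{\theta+ct}|\big)|d|.$$
By H\"older's inequality, \eqref{diff} and \eqref{first}, its norm in $L_1(H)$ is at most $C_T\eta|d(0)|_X$. For $\ve\leq\ve_T$, Proposition \ref{decay} and \eqref{en} now give
\begin{equation}\label{contr}
|d(t^*)|_2\leq C_0e^{-\beta T/2}|d(0)|_2+C_T\eta|d(0)|_X .
\end{equation}
We fix $T$ once and for all such that $C_0C_2e^{-\beta T/2}\leq1/8$ and $e^{-\gamma T}\leq1/4$. On $X$ we introduce the equivalent norm
$$\|z\|=|z|_2+(8C_T')^{-1}|z_\sw|_4 .$$
Then \eqref{Lip} and \eqref{contr} imply, for small $\eta$,
\begin{equation}\label{half}
\|d^+\|\leq(1/4+C\eta)\|d(0)\|\leq\tfrac12\|d(0)\| .
\end{equation}

\subsection{Construction of the Wave}
Let $\tau\in[T+1,2T]$ and $\theta_k=kc\tau$ for $k\in\Z$. All constants below are uniform in $\tau$. Put
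$$B_k=\{u\in S_{\theta_k}:\ \|u-U_{\theta_k}\|\leq\delta\},$$
where $\delta>0$ is fixed so small that Section 5.1 applies to initial values in $B_k$ whenever $\ve$ is small. With $\theta=\theta_k$ and $t'=\tau$, we obtain maps $P_k:B_k\to S_{\theta_{k+1}}$, $u(0)\mapsto u(t^*)$. They have Lipschitz constant $1/2$ by \eqref{half}, and \eqref{hit} gives $\|P_kU_{\theta_k}-U_{\theta_{k+1}}\|\leq C\ve$. For small $\ve$ this is at most $\delta/2$, and then $P_k$ maps $B_k$ into $B_{k+1}$.

Hence $(u_k)\mapsto(P_{k-1}u_{k-1})$ is a contraction of $\prod_{k\in\Z}B_k$ in the supremum metric. Its unique fixed point satisfies
$$u_{k+1}=P_ku_k,\qquad \|u_k-U_{\theta_k}\|\leq C\ve .$$
Joining the corresponding orbits, we obtain a solution $u_*=(v_*,w_*)$ of \eqref{EE} on $\R$, and times $t_k$ with
$$t_0=0,\qquad u_*(t_k)=u_k,\qquad |t_{k+1}-t_k-\tau|\leq C\ve .$$
Let $\xi$ be the piecewise linear function with $\xi(t_k)=\theta_k$. Then $|\dot\xi-c|\leq C\ve$. We apply Proposition \ref{near} with initial time $t_k$ on the interval $[t_k+1,t_{k+1}+1]$. These intervals cover $\R$, and so
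$$|u_*(t)-U_{\xi(t)}|_X+|v_*(t)-V_{\xi(t)}|_\infty\leq C\ve,\quad |\dot u_*(t)|_X\leq C_1,\qquad t\in\R .$$
For the gating variables, \eqref{gate} now shows that $q_k=|w_*(t_k)-W_{\theta_k}|$ satisfies $q_{k+1}\leq q_k/4+C\ve$ almost everywhere. Thus $q_k\leq4^{-l}q_{k-l}+2C\ve$ for all $l\geq1$. The first term tends to zero in $L_2$ as $l\to\infty$, whence $q_k\leq2C\ve$. One more application of \eqref{gate} gives $|w_*(t)-W_{\xi(t)}|_\infty\leq C\ve$ for all $t$.

Suppose that the strand has a period $\Lambda>0$, that is, $Z_j+\Lambda=Z_j$ for all $j$. Then $\Lambda\geq L\geq\ve^{-2}$. For small $\ve$ we can therefore choose $\tau\in[T+1,2T]$ such that $\Lambda=\theta_l$ for some integer $l$. Translation by $\Lambda$ maps $B_k$ onto $B_{k+l}$ and conjugates $P_k$ to $P_{k+l}$. By uniqueness of the fixed point, $u_{k+l}$ is the translate of $u_k$. Hence $u_*(t+t_l)$ is the translate of $u_*(t)$ for every $t$.

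\subsection{Stability}
Let $u$ be a solution for which $\delta_1=|u(0)-u_*(s)|_X$ is small, for some $s\in\R$. Put $\theta=\xi(s)$ and choose $k$ such that $t'=(\theta_k-\theta)/c\in[\tau,2\tau)$. Section 5.1 applies to $u$ and to $u_*(\cdot+s)$. The passage time of the latter is $t_k-s$, because $|t_k-s-t'|\leq C\ve$. By \eqref{Lip}, $u$ meets $S_{\theta_k}$ at a time $t_k'$ with
$$|t_k-s-t_k'|+\|u(t_k')-u_k\|\leq C\delta_1 .$$
If $\delta_1$ and $\ve$ are below fixed thresholds, then $u(t_k')\in B_k$. So $u$ meets $B_{k+l}$ at times $t'_{k+l}$ for all $l\geq0$, and $\|u(t'_{k+l})-u_{k+l}\|\leq C2^{-l}\delta_1$. By \eqref{Lip}, the increments of the sequence $t_{k+l}-t'_{k+l}$ are at most $C2^{-l}\delta_1$. This sequence therefore converges at the same rate to a limit $s_\infty$, and $|s_\infty-s|\leq C\delta_1$. Between the passage times we use \eqref{diff} and $|\dot u_*|_X\leq C_1$. This completes the proof of our main result.

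\begin{thm}\label{main}
Let $n\geq2$ and assume \eqref{K} and \eqref{S}. There are positive constants $\ve_0,\delta_0,\beta_0,C$, depending only on $n$, the kinetics and the pulse, such that the following holds on every strand with $\ve\leq\ve_0$.
\begin{itemize}
\item[{\bf (a)}] Problem \eqref{EMI} has a solution $u_*:\R\to X$, and there is a Lipschitz function $\xi$, such that
$$|\dot\xi-c|\leq C\ve,\qquad
\sup_{t\in\R}\big(|u_*(t)-U_{\xi(t)}|_X+|u_*(t)-U_{\xi(t)}|_\infty\big)\leq C\ve .$$
\item[{\bf (b)}] If the strand has period $\Lambda$, then $u_*$ can be chosen as a pulsating wave. That is, for some $c_*$ with $|c_*-c|\leq C\ve$,
$$u_*(t+\Lambda/c_*,x+\Lambda,y)=u_*(t,x,y).$$
\item[{\bf (c)}] $u_*$ is exponentially stable with asymptotic phase. If $u$ is a solution with $\delta_1=|u(0)-u_*(s)|_X\leq\delta_0$ for some $s$, then there is $s_\infty$ with $|s_\infty-s|\leq C\delta_1$ and
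$$|u(t)-u_*(t+s_\infty)|_X\leq Ce^{-\beta_0t}\delta_1,\qquad t\geq0 .$$
\end{itemize}
\end{thm}

\noindent
{\bf Remarks.} {\bf (i)} By (a), at every point of every membrane the potential rises to within $C\ve$ of $\max V$. For small $\ve$, the basin in (c) contains the restriction of $U_\theta$ to a large bounded interval. Thus a stimulus confined to finitely many cells excites all cells sufficiently far to its right.\vspace{1mm}\\
{\bf (ii)} The condition $\ve\leq\ve_0$ can be met for any $\sigma_\ii,\sigma_\ee,C_{\sf m}$. One first chooses a shape with such narrow clefts that $\rho\leq\ve_0^4$. Our unit of length is proportional to the square root of the physical thickness, so $C_*r^{1/2}\leq\ve_0$ for thin strands. Finally one takes $L\geq\ve_0^{-2}$. We do not claim that these inequalities hold in the myocardium.\vspace{1mm}\\
{\bf (iii)} The kinetics are the same on all of $\Sigma$. The mechanism is lateral overlap, and it does not require the clustering of channels at the cell ends which is studied in \cite{KRR02,MFP08}.

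\subsection{FitzHugh--Nagumo Kinetics}
Let $0<a<1/2$, let $b>0$ be small, and then let $\kappa>0$ be small. The cable equation with kinetics \eqref{FHN} has a fast pulse, which decays exponentially with all its derivatives \cite{Car77,Has76}. By \cite{Jon84,Yan85}, the only eigenvalue of $\cL$ with nonnegative real part and a bounded eigenfunction is $0$, and it is algebraically simple. We modify the cubic outside a neighbourhood of the range of $V$ so that \eqref{K} holds.

The passage from this spectral information to \eqref{S} is standard. Differentiating $|v|_{L_2}^2+\kappa^{-1}|w|_{L_2}^2$ shows that $e^{t\cL_\infty}$ decays exponentially. The operator $\cL-\cL_\infty$ multiplies the first component by a function vanishing at infinity, and the first component of $e^{t\cL_\infty}$ maps $L_2$ into $H^1$ for $t>0$. By Duhamel's formula, $e^{t\cL}-e^{t\cL_\infty}$ is compact. So $e^{t\cL}$ is quasi-compact. Such a semigroup decays exponentially on the spectral complement of its eigenvalues with nonnegative real part \cite[Section V.3]{EN00}. This is \eqref{S}. In view of the uniform bound in Theorem \ref{main}(a), we obtain

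\begin{cor}
Let $a,b,\kappa$ be as above and $n\geq2$. On every strand with sufficiently small $\ve$, problem \eqref{EMI} with the unmodified kinetics \eqref{FHN} has a solution $u_*$ with properties {\rm (a)} and {\rm (b)} of Theorem \ref{main}. Assertion {\rm (c)} holds for the modified kinetics, which agree with \eqref{FHN} near the range of $u_*$.
\end{cor}

\section{Conduction Block}
A lower bound on the length of the cells cannot be dispensed with. We keep \eqref{K}, \eqref{S}, $\rho\leq1$ and $L\geq5r$, but drop the smallness of $\ve$. Instead we assume that all cells have length at most $L_+$. The argument follows Conway, Hoff and Smoller \cite{CHS78}.

Let ${\sf P}$ be the orthogonal projection onto the functions which are constant on the membrane $\Gamma$ of each cell, and let $u^\perp=u-{\sf P}u$. If a cell of the $j$-th row lies over the interval $J$, then $\mu(\Gamma)\leq L_++C_*^2r$, and $\bar v_j$ oscillates on $J$ by at most $L_+^{1/2}|\bar v_j'|_{L_2(J)}$. Thus \eqref{Jensen} and \eqref{prof} give
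$$|v^\perp|_2^2\leq5n(L_++C_*^2r)^2\,\fa(v).$$
Since $A{\sf P}=0$ and $N({\sf P}u)$ is constant on each cell, \eqref{K} implies
$$\frac12\frac{d}{dt}|u^\perp|_2^2+\fa(v)=(N(u)-N({\sf P}u)|u^\perp)
\leq\Big(K+\frac{2K^2}\gamma\Big)|v^\perp|_2^2-\frac\gamma2|w^\perp|_2^2 .$$
If $L_++C_*^2r$ is small, it follows that $|u^\perp(t)|_2\leq e^{-\gamma t/2}|u^\perp(0)|_2$. In particular, the orbit $\{u^\perp(t):t\geq0\}$ is relatively compact in $H$. Hence $\sup_t|u^\perp(t)|_{L_2(\Gamma)}\to0$ as the cell $\Gamma$ moves off to infinity.

The mean $u_\Gamma$ of $u$ over $\Gamma$ satisfies
$$|\dot u_\Gamma-N(u_\Gamma)|\leq K\mu(\Gamma)^{-1/2}|u^\perp|_{L_2(\Gamma)},$$
and $\mu(\Gamma)\geq3r/n$. So the right-hand side tends to zero uniformly in $t$ as $\Gamma$ moves off to infinity, and so does $u_\Gamma(0)$. By \eqref{symbol} with $s=0$, the origin is an exponentially stable equilibrium of $\dot u=N(u)$. Therefore $\sup_t|u_\Gamma(t)|\to0$ as well, and we have the following counterpart of Theorem \ref{main}.

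\begin{thm}
There is $L_0>0$, depending only on $n,K,\gamma$, such that conduction fails whenever $L_++C_*^2r\leq L_0$. More precisely, for every initial value in $H$ and every $\delta>0$, all but finitely many cells $\Gamma$ satisfy
$$\sup_{t\geq0}\frac1{\mu(\Gamma)}\int_\Gamma|u(t)|^2\,d\mu\leq\delta .$$
\end{thm}

\end{document}
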